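\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{Corollary}{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip{\noindent\bf #1}\par\nopagebreak\bigskip\nopagebreak}

\title{Spectral synthesis theorem for the complex Schr\"odinger operator
$\LL_{c,\alpha}=-d^2/dx^2+cx^{\alpha}$: the Keldysh angle is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

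\begin{document}

\maketitle
\begin{abstract}
For $0<\alpha<2$ it is proved that the operator $-d^2/dx^2+cx^\alpha$ in $L_2(\RR_+)$ with the Dirichlet condition
admits spectral synthesis, and that its eigenfunction expansions have a linear summation method, if and only if
$|\arg c|\le2\pi\alpha/(\alpha+2)$. Beyond this angle, replacing every second eigenfunction by the biorthogonal one
gives a system of infinite defect. In particular, for $\alpha$ slightly less than $2/3$ the operator
$-d^2/dx^2+ix^\alpha$ and its adjoint have complete systems of eigenfunctions, but synthesis fails.
\end{abstract}
\frenchspacing

\head{Introduction}

Let $0<\alpha<2$, $c\ne0$, $|\arg c|<\pi$, and let
$$
\LL=\LL_{c,\alpha}=-\frac{d^2}{dx^2}+cx^\alpha
$$
act in $L_2(\RR_+)$ with the condition $y(0)=0$. Its eigenvalues $\lambda_n$, numbered by increasing modulus, are simple.
The eigenfunctions $y_n$ are biorthogonal to the eigenfunctions $\overline{y_n}$ of $\LL^*$, so each $f\in L_2(\RR_+)$ has a
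Fourier series
\begin{equation}
\label{fourier}
f\sim\sum_{n=1}^\infty P_nf,\qquad P_nf=\frac{[f,y_n]}{[y_n,y_n]}\,y_n,\qquad [f,g]=\int\limits_0^{+\infty}f(x)g(x)\,dx.
\end{equation}

The resolvent $R(\lambda)=(\LL-\lambda)^{-1}$ has the order $\rho=1/2+1/\alpha$ and decays outside a sector of opening $|\arg c|$.
If this opening is less than the {\it Keldysh angle}
$$
\gamma_0=\frac{\pi}{\rho}=\frac{2\pi\alpha}{\alpha+2},
$$
the theory of Keldysh \cite{Keldysh} and Lidskii \cite{Lidskii} gives two conclusions: the system $\{y_n\}$ is complete, and
the series \eqref{fourier} is summable to $f$ by the Abel--Lidskii method (see \cite{SS}, theorem 2). For $\alpha\ge2$ this
covers all $c$, which is why we take $\alpha<2$.

The first conclusion is known to persist beyond $\gamma_0$. Savchuk and Shkalikov \cite{SS} proved completeness for $\alpha=1$,
$|\arg c|<5\pi/6$. Tumanov proved it for $\alpha=2/3$, $|\arg c|<\pi/2+\theta_0$ with some $\theta_0>\pi/10$ \cite{T1}, and then for
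every $\alpha\in(0,2)$ and $|\arg c|<\gamma_0+\Delta(\alpha)$, with a continuous $\Delta(\alpha)>0$ \cite{T2}. In that range $f$ is
determined by its Fourier series, but these theorems do not tell how to recover it. We show that no summation of the series can
do so, and we find exactly where summation stops being possible.

Recall that a system is {\it hereditarily complete} if each $f$ lies in the closed span of the terms $P_nf$ of its own
Fourier series. This is necessary for summability in any sense, even if one allows brackets, rearrangements, weak convergence and
multipliers depending on $f$. The operator {\it admits spectral synthesis} if every closed invariant subspace of
$\LL^{-1}$ is spanned by the eigenfunctions it contains. Here is the main result.

\begin{Theorem}
\label{th1}
The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $|\arg c|\le 2\pi\alpha/(\alpha+2)$;
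\item[\rm(ii)] every $R(\lambda)$ is a norm limit of finite linear combinations of the $P_n$;
\item[\rm(iii)] there is a matrix $(b_{jn})$, with finitely many nonzero entries in each row, such that $\sum_nb_{jn}P_nf\to f$
as $j\to\infty$ for all $f$;
\item[\rm(iv)] $\LL$ admits spectral synthesis;
\item[\rm(v)] the system of eigenfunctions of $\LL$ is hereditarily complete.
\end{itemize}
The same is true for the operator $-d^2/dx^2+c|x|^\alpha$ in $L_2(\RR)$.
\end{Theorem}

The main work is to show the failure beyond $\gamma_0$, and we obtain it in a strong form. Call a partition
$\NN=A\sqcup B$ {\it balanced} if
$$
\#(A\cap[1,n])=n/2+O(n^\beta)\quad\mbox{for some }\beta\in(0,1).
$$
The partition into odd and even numbers is balanced, and so is almost every partition obtained by tossing a fair coin.
Denote by $\mathfrak M_A$ the closed span of $\{y_n\}_{n\in A}$.

\begin{Theorem}
\label{th2}
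Let $\gamma_0<|\arg c|<\pi$. For every balanced partition the mixed system
$$
\{y_n\}_{n\in A}\cup\{\overline{y_n}\}_{n\in B}
$$
has an infinite-dimensional orthogonal complement in $L_2(\RR_+)$. There is $f_A\in L_2(\RR_+)$ such that $P_nf_A=0$ for all $n\in B$, but
$f_A\notin\mathfrak M_A$. If also $|\arg c|\le\pi/2$, then $e^{-t\LL}f_A\notin\mathfrak M_A$ for all $t\ge0$.
\end{Theorem}

Thus the solution of $u_t+\LL u=0$, $u(0)=f_A$, cannot be obtained by summing its eigenfunction expansion at any time.
Theorem \ref{th2} neither uses nor asserts completeness. Combined with \cite{SS,T1,T2}, our theorems give the following.

\begin{Corollary}
For $\gamma_0<|\arg c|<\gamma_0+\Delta(\alpha)$ both $\LL$ and $\LL^*$ have complete systems of eigenfunctions, but $\LL$ does not admit
spectral synthesis. This happens, for example, for $\alpha=2/3$, $\pi/2<|\arg c|\le3\pi/5$, and for the Airy operator with
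$2\pi/3<|\arg c|<5\pi/6$. The operator $\LL_{i,\alpha}$ admits synthesis if and only if $\alpha\ge2/3$.
\end{Corollary}

The papers \cite{T1,T2} were motivated by the question of Almog \cite{Almog} whether the exponent $2/3$ is a real barrier for
the completeness of the eigenfunctions of $\LL_{i,\alpha}$. They show that it is not. The corollary shows that it is the exact
barrier for eigenfunction expansions. For $\LL_{i,2/3}$ itself, theorem \ref{th1} strengthens the completeness proved in \cite{T1} to
summability.

The equivalence of (iv) and (v) is a general fact due to Markus \cite{Markus}. Complete compact operators without synthesis were
constructed by Hamburger \cite{Hamburger}, Nikolskii \cite{Nikolskii} and Markus \cite{Markus}. Baranov, Belov and Borichev
\cite{BBB} found a complete and minimal system of exponentials on an interval that is not hereditarily complete; for exponentials the defect of a mixed
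system is at most one. Baranov and Yakubovich \cite{BY} obtained an infinite defect for rank one perturbations of self-adjoint
operators. All these examples were built for the purpose. For differential operators there are positive results, such as that of
Lunyov and Malamud \cite{LM} on complete dissipative Dirac type operators. To our knowledge, the corollary gives the first
Schr\"odinger operators with a classical boundary condition that are complete and do not admit synthesis.

The idea of the proof is as follows. We take the Wronskian $D$ of two Weyl solutions, whose poles are the eigenvalues, and write it
as a product $d_Ad_B$ of two factors of nearly equal modulus which share the poles according to the partition. Then we integrate
$d_A$ and $d_B$ against the regular solution over the boundary of the numerical range, with a weight $w$ that decays on the boundary
and grows inside, as in the classical construction of Mittag-Leffler. A weight of order less than $\rho$ with these properties exists
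when $|\arg c|>\gamma_0$. Because $D$ is divided equally, both integrals $f_A$ and $f_B$ belong to $L_2(\RR_+)$. Their
Fourier series have no common terms, and yet $[R(\lambda)f_A,f_B]\sim-w^2(\lambda)$ along a ray.

\head{\S1 Spectral properties and Weyl solutions of the operator $\LL_{c,\alpha}$}

Scaling and complex conjugation reduce everything to $c=e^{i\gamma}$, $0\le\gamma<\pi$. For $\gamma=0$ the operator is self-adjoint and
(i)--(v) hold, so we assume $0<\gamma<\pi$. We write $l(y)=-y''+cx^\alpha y$. The domain of $\LL$ is
$$
\mathfrak D=\bigl\{y\in L_2(\RR_+)\,\bigm|\,y\in W^2_{2,\loc},\ l(y)\in L_2(\RR_+),\ y(0)=0\bigr\}.
$$
Let $\Lambda$ be the closed sector $0\le\arg\lambda\le\gamma$, and let $\Gamma$ be its boundary, oriented so that $\Lambda$ lies on the left.
An {\it inner sector} is a sector $\theta_1\le\arg\lambda\le\theta_2$ with $0<\theta_1\le\theta_2<\gamma$.

Put $\langle\lambda\rangle=1+|\lambda|$. The letters $C$, $N$, $\eps$ stand for various positive constants independent of the spectral
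parameter. We write $F\asymp G$ if $\eps G\le F\le CG$, and
$$
F\preceq G\quad\mbox{if}\quad F\le C\langle\lambda\rangle^NG.
$$

\begin{Proposition}
\label{pr1}
The operator $\LL$ has a compact inverse, and $\LL^*=\LL_{\overline c,\alpha}$. Its eigenvalues are algebraically simple and equal
$\lambda_n=c^{2/(\alpha+2)}t_n$, where $t_n\asymp n^{1/\rho}$ are the eigenvalues of $\LL_{1,\alpha}$. The residue of $R(\lambda)$ at $\lambda_n$
is $-P_n$. Further, $y',x^{\alpha/2}y\in L_2(\RR_+)$ for $y\in\mathfrak D$, and
\begin{equation}
\label{outside}
\|R(\lambda)\|\le1/\dist(\lambda,\Lambda),\qquad\lambda\notin\Lambda.
\end{equation}
\end{Proposition}
{\noindent\bf Proof.} For all but the last sentence see \cite{T1}, proposition 1 and \S3, which rest on \cite{Davies}. The closed form
$\int(|y'|^2+cx^\alpha|y|^2)\,dx$, $y(0)=0$, takes values in $\Lambda$ and is coercive after multiplication by $e^{-i\gamma/2}$. Its operator
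is surjective and is a restriction of the injective operator $\LL$. So the two coincide, which gives the last sentence.\qquad$\Box$
\bigskip

We shall study the equation
\begin{equation}
\label{ode}
y''=(cz^\alpha-\lambda)y
\end{equation}
on the Riemann surface of $\log z$. A solution is determined by its Cauchy data at $0$, and is entire in $\lambda$ if these data are
constant. Let $\varphi(z,\lambda)$ be the solution with $\varphi(0)=0$, $\varphi'(0)=1$. Set
$$
\omega_j=\frac{2\pi j-\gamma}{\alpha+2},\qquad j=0,1.
$$
Then $\omega_0<0<\omega_1$, and since $\alpha<2$,
\begin{equation}
\label{angles}
ce^{i(\alpha+2)\omega_j}=1,\qquad|\omega_j|<\pi,\qquad\alpha|\omega_j|<\pi.
\end{equation}
By the Liouville--Green asymptotics (\cite{Olver}, chapter 6), for each $\lambda$ and $j$ there is a solution $Y_j$, unique up to a
factor, which decays exponentially together with $Y_j'$ in the closed subsectors of $|\arg z-\omega_j|<\pi/(\alpha+2)$. The solutions not proportional to it
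grow there. For $j=0$ this sector contains $\RR_+$.

On the ray $z=te^{i\omega_j}$ the equation \eqref{ode} becomes $-v''+t^\alpha v=e^{2i\omega_j}\lambda v$; this is the rotation used by
Sibuya \cite{Sibuya}. Hence the Weyl solutions $\psi_j(z,\lambda)=Y_j(z)/Y_j(0)$ have the Cauchy data
$$
\psi_j(0,\lambda)=1,\qquad\psi_j'(0,\lambda)=m_j(\lambda)=e^{-i\omega_j}m(e^{2i\omega_j}\lambda),
$$
where $m$ is the Weyl function of the self-adjoint operator $\LL_{1,\alpha}$. With $D=m_1-m_0=\psi_0\psi_1'-\psi_0'\psi_1$ we have
\begin{gather}
\label{phi}
D\varphi=\psi_1-\psi_0,\\
\label{green}
(R(\lambda)f)(x)=\psi_0(x,\lambda)\int\limits_0^x\varphi(\xi,\lambda)f(\xi)\,d\xi+\varphi(x,\lambda)\int\limits_x^{+\infty}\psi_0(\xi,\lambda)f(\xi)\,d\xi.
\end{gather}

The nearness of $\lambda$ to the ray of eigenvalues will be measured by
$$
K(\lambda)=|\lambda|/\dist(\lambda,e^{-2i\omega_0}\RR_+)\ge1,
$$
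which depends only on $\arg\lambda$. The mean of $-\log\dist(\lambda,\ell)$ over a circle of radius $r$ is at most $\log(2/r)$ for any
line $\ell$. Therefore
\begin{equation}
\label{mean}
\frac1{2\pi}\int\limits_0^{2\pi}\log K(\mu+|\mu|^{-\rho}e^{i\phi})\,d\phi\le C\log|\mu|,\qquad|\mu|\ge2.
\end{equation}

\begin{Proposition}
\label{pr2}
The function $m_1$ is holomorphic near $\Lambda$. The poles of $m_0$ are simple and are exactly the points $\lambda_n$. In $\Lambda$ we have
$|m_1|\le C\langle\lambda\rangle$ and $|m_0|\le C\langle\lambda\rangle K(\lambda)$.
\end{Proposition}
{\noindent\bf Proof.} The function $m$ is a meromorphic Nevanlinna function with the poles $t_n$. Up to a linear term it equals
$\sum r_n\zeta/(t_n(t_n-\zeta))$, where $r_n>0$ and $\sum r_n/t_n^2<\infty$. As $|t_n-\zeta|\ge t_n\dist(\zeta,\RR_+)/|\zeta|$, we get
$|m(\zeta)|\le C\langle\zeta\rangle|\zeta|/\dist(\zeta,\RR_+)$. The poles of $m_1$ have the argument
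$2\pi-2\omega_1=\gamma+\alpha\omega_1$, which lies in $(\gamma,2\pi)$.\qquad$\Box$

\head{\S2 Auxiliary results}

Every $\lambda\in\Lambda$ has a unique representation
$$
\lambda=cs^\alpha+k^2,\qquad s=s(\lambda)\ge0,\quad k=k(\lambda)\ge0.
$$
Here $s^\alpha=\im\lambda/\sin\gamma$ and $s^\alpha+k^2\asymp|\lambda|$. The sides of $\Lambda$ are $s=0$ and $k=0$. At $x=s$ the function
$\im(cx^\alpha-\lambda)$ changes sign. This is the point where the quasimodes of Davies \cite{Davies99} are concentrated, and it
corresponds to the extremum $Z_0$ in \cite{T1,T2}. We shall estimate everything through the values of solutions at this point.

\begin{Proposition}
\label{pr3}
Let $\lambda\in\Lambda$, and let $I=(0,s)$ or $I=(s,+\infty)$. Suppose that $u$ and $g=l(u)-\lambda u$ belong to $L_2(I)$, and that $u(0)=0$
in the first case. Then
$$
\|u\|_{L_2(I)}\preceq\|g\|_{L_2(I)}+|u(s)|.
$$
\end{Proposition}
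{\noindent\bf Proof.} Subtracting $u(s)x/s$ in the first case and $u(s)e^{s-x}$ in the second, we may assume that $u(s)=0$.
Integration by parts, justified at infinity by proposition \ref{pr1}, gives
$$
\|u'\|^2+c\int\limits_I(x^\alpha-s^\alpha)|u|^2\,dx-k^2\|u\|^2=\int\limits_Ig\overline u\,dx.
$$
The factor $x^\alpha-s^\alpha$ has constant sign on $I$. The imaginary part, and then the real part, yield
$$
\int\limits_I|x^\alpha-s^\alpha|\,|u|^2\,dx\le C\|g\|\|u\|,\qquad\|u'\|^2\le k^2\|u\|^2+C\|g\|\|u\|.
$$
Let $\eta=1/(2+2k)$. The integral of $|u|^2$ over $|x-s|\le\eta$ does not exceed
$\eta^2\|u'\|^2\le\|u\|^2/4+C\|g\|\|u\|$. On the rest of $I$ we have $1\preceq|x^\alpha-s^\alpha|$. Hence
$\|u\|^2\preceq\|g\|\|u\|$.\qquad$\Box$

\begin{Proposition}
\label{pr4}
Let $\lambda\in\Lambda$. Then $Y_j(s)\ne0$, and the numbers $a_j=Y_j'(s)/Y_j(s)$ have the following properties:
\begin{itemize}
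\item[\rm(a)] $-\im a_0\asymp|a_0|\asymp\im a_1\asymp|a_1|\asymp\varkappa$, where $\eps/(1+s)\le\varkappa\le C\langle\lambda\rangle^{1/2}$;
\item[\rm(b)] if $k=0$, then $\im(\overline ca_0)\ge\eps\varkappa$;
\item[\rm(c)] $a_0=-ik+O(1)$ and $a_1=ik+O(1)$ as $\lambda\to\infty$ in an inner sector.
\end{itemize}
The estimates are locally uniform in $\gamma\in(0,\pi)$.
\end{Proposition}
{\noindent\bf Proof.} Let $\omega=\omega_j$, $z=s+te^{i\omega}$ and $v(t)=Y_j(z)$. Put $p(t)=(s+t)^\alpha-s^\alpha$ and
$$
\mathcal E[u]=\int\limits_0^{+\infty}\bigl(|u'|^2+(k^2+p)|u|^2\bigr)\,dt.
$$
For any $u$ with $\mathcal E[u]<\infty$, integration by parts gives
\begin{equation}
\label{energy}
-\overline{u(0)}\,Y_j'(s)=\int\limits_0^{+\infty}\bigl(e^{-i\omega}v'\overline{u'}-e^{i\omega}k^2v\overline u+Qv\overline u\bigr)\,dt,
\end{equation}
where, by \eqref{angles},
$$
Q(t)=ce^{i\omega}(z^\alpha-s^\alpha)=\alpha e^{-i\alpha\omega}\int\limits_0^t(s+\xi e^{i\omega})^{\alpha-1}\,d\xi.
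$$
The argument of $s+\xi e^{i\omega}$ lies between $0$ and $\omega$, and its modulus is $\asymp s+\xi$. So $\arg Q$ lies between $-\alpha\omega$ and
$-\omega$, and $|Q|\asymp p$. By \eqref{angles}, each of the numbers $e^{-i\omega}$, $-e^{i\omega}$, $Q$ has an imaginary part of sign
$-\sgn\omega$, comparable with its modulus. Taking $u=v$, we get
$$
\sgn\omega\cdot\im\bigl(\overline{Y_j(s)}Y_j'(s)\bigr)\asymp|Y_j(s)Y_j'(s)|\asymp\mathcal E[v]>0.
$$
Thus $Y_j(s)\ne0$, and we normalize $Y_j(s)=1$. If $u(0)=1$, then \eqref{energy} gives
$\mathcal E[v]\le C|a_j|\le C(\mathcal E[v]\mathcal E[u])^{1/2}$. Hence
$$
\mathcal E[v]\asymp\varkappa:=\inf\{\mathcal E[u]:\ u(0)=1\},
$$
and this number does not depend on $j$. The function $u=\max(1-\langle\lambda\rangle^{1/2}t,0)$ shows that
$\varkappa\le C\langle\lambda\rangle^{1/2}$. The lower bound follows from
$|u(0)|^2\le C\int_0^2|u'|^2dt+C\int_1^2|u|^2dt$, because $p\ge\eps/(1+s)$ for $t\ge1$. This proves (a).

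If $k=0$, then \eqref{energy} with $u=v$ shows that $\arg(-a_0)$ lies between $|\omega_0|$ and $\alpha|\omega_0|$. Both numbers belong to
$(0,\gamma)$, and (b) follows.

For (c) we compare $Y_j$ with $e^{\pm ik(z-s)}$, where the sign is that of $\omega$. Integrating the derivative of their Wronskian
along the ray, we obtain
$$
|a_j\mp ik|\le C\int\limits_0^{+\infty}p(t)|v(t)|e^{-kt|\sin\omega|}\,dt.
$$
In an inner sector $k^2\asymp|\lambda|$. So for large $\lambda$ we have $\|v\|^2\le\mathcal E[v]/k^2\le C/k$ and
$p(t)\le C(t^\alpha+k^2t)$. By the Cauchy--Schwarz inequality the integral is at most
$Ck^{-1/2}(k^{-\alpha-1/2}+k^{1/2})\le C$.\qquad$\Box$
\bigskip

From now on $Y_j(s)=1$. On an interval where $|cx^\alpha-\lambda|\le M^2$, the logarithmic derivative of $M|y|+|y'|$ is at most $M$
in modulus for each nontrivial solution $y$. With (a) this gives
\begin{equation}
\label{gronwall}
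|Y_j(x)|\le C\exp\bigl(C|x-s|(\langle\lambda\rangle+x^\alpha)^{1/2}\bigr),\qquad x\ge0,\ \lambda\in\Lambda.
\end{equation}
In the same way $|\varphi|+|\varphi'|\le C\exp(C|\lambda|^{1/2})$ on each bounded interval of $\RR_+$.

By proposition \ref{pr2}, $Y_1(0)\ne0$ for $\lambda\in\Lambda$. Define
$$
J(\lambda)=Y_0(0)/Y_1(0).
$$
If $\lambda\in\Lambda$ is not an eigenvalue, then $\psi_j(s,\lambda)=1/Y_j(0)$, and so
\begin{equation}
\label{JD}
J=\frac{\psi_1(s,\lambda)}{\psi_0(s,\lambda)},\qquad D=(a_1-a_0)\,\psi_0(s,\lambda)\psi_1(s,\lambda),\qquad1\preceq|a_1-a_0|\preceq1.
\end{equation}
In particular, $D$ has no zeros in $\Lambda$. Its poles in $\Lambda$ are the points $\lambda_n$, and they are simple.

\begin{Lemma}
\label{lm1}
We have $|J|\le C$ in $\Lambda$ and $|J|\ge\eps$ on $\Gamma$. In each inner sector
$|J(\lambda)|\le C\exp(-\eps|\lambda|^\rho)$.
\end{Lemma}
{\noindent\bf Proof.} The solution $u=Y_0-JY_1$ vanishes at $0$. Computing $\overline{u(s)}u'(s)$ in two ways, we get
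\begin{equation}
\label{flux}
a_0-Ja_1-\overline Ja_0+|J|^2a_1=\int\limits_0^s\bigl(|u'|^2-k^2|u|^2-c(s^\alpha-x^\alpha)|u|^2\bigr)\,dx.
\end{equation}
The imaginary part of the right side is nonpositive. By proposition \ref{pr4}(a), $|J|^2\le C(1+|J|)$. Thus $|J|\le C$, locally
uniformly in $\gamma$.

On the side $s=0$ we have $J=1$. On the side $k=0$ we multiply \eqref{flux} by $\overline c$. The imaginary part of the right side is again
nonpositive, and proposition \ref{pr4}(a),(b) gives $\eps\le|J|+|J|^2$.

Now let $\lambda=re^{i\theta}$ be a large point of an inner sector. The substitution $z=e^{-i\delta}\zeta$ turns \eqref{ode} into an
equation of the same form with the parameters
$$
\gamma_\delta=\gamma-(\alpha+2)\delta,\qquad\lambda_\delta=e^{-2i\delta}\lambda.
$$
It replaces $\omega_j$ by $\omega_j+\delta$, so $Y_j(e^{-i\delta}\zeta)$ are the decaying solutions of the new equation. We mark the
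quantities related to it by the index $\delta$. Fix $\delta_0>0$ so small that for $0\le\delta\le\delta_0$ the number $\theta-2\delta$ stays in
$(0,\gamma_\delta)$ at a fixed distance from both ends. Since $s_\delta^\alpha=r\sin(\theta-2\delta)/\sin\gamma_\delta$, we have
$$
s_\delta\asymp r^{1/\alpha},\qquad|ds_\delta/d\delta|\le Cs_\delta,\qquad k_\delta\asymp r^{1/2}.
$$
Put $z_\delta=e^{-i\delta}s_\delta$. By proposition \ref{pr4}, $Y_j(z_\delta)\ne0$, and part (c) gives
$$
\frac d{d\delta}\log\Bigl|\frac{Y_1(z_\delta)}{Y_0(z_\delta)}\Bigr|
=\re\Bigl[(a_{1,\delta}-a_{0,\delta})\Bigl(\frac{ds_\delta}{d\delta}-is_\delta\Bigr)\Bigr]
=2k_\delta s_\delta+O(s_\delta)\ge\eps r^\rho.
$$
On the other hand, $J_\delta=J\,Y_1(z_\delta)/Y_0(z_\delta)$ is bounded by the first part of the proof. Integration over $[0,\delta_0]$
gives $|J|\exp(\eps\delta_0r^\rho)\le C$.\qquad$\Box$
\bigskip

The last proposition serves to divide $D$ into two factors of nearly equal modulus. Such splittings of a zero set are familiar
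from the theory of entire functions, see \cite{Azarin}.

\begin{Proposition}
\label{pr5}
Let $\NN=A\sqcup B$ be a balanced partition. There are $\tau\in(0,\rho)$ and a meromorphic function $\Pi$ in $\CC$ with simple zeros at
$\lambda_n$, $n\in A$, simple poles at $\lambda_n$, $n\in B$, and no other zeros or poles, such that
$$
\bigl|\log|\Pi(\lambda)|\bigr|\le C|\lambda|^\tau(1+\log K(\lambda)).
$$
\end{Proposition}
{\noindent\bf Proof.} Let $\nu(t)=\#\{n\in A:t_n\le t\}-\#\{n\in B:t_n\le t\}$, and choose a noninteger $\tau\in(\beta\rho,\rho)$.
Then $|\nu(t)|\le Ct^\tau$ for all $t>0$. Let $q$ be the integer with $q-1<\tau<q$. For $\zeta=e^{2i\omega_0}\lambda\notin\RR_+$ put
$$
\Pi(\lambda)=\exp\int\limits_{t_1}^{+\infty}\frac{\nu(t)}{\zeta-t}\Bigl(\frac\zeta t\Bigr)^q\,dt.
$$
Up to a polynomial in $\zeta$, the integral over $[t_1,T]$ equals $\sum_{t_n\le T}\pm\log(\zeta-t_n)-\nu(T)\log(\zeta-T)$, with the plus sign
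for $n\in A$. Since $T$ is arbitrary, $\Pi$ is meromorphic and has the required zeros and poles. Let $r=|\zeta|$. The
parts of the integral over $t<r/2$ and $t>2r$ are $O(r^\tau)$ by the choice of $q$. The remaining part does not exceed
$Cr^\tau\int_{r/2}^{2r}|\zeta-t|^{-1}dt\le Cr^\tau(1+\log K(\lambda))$.\qquad$\Box$

\head{\S3 Proof of the spectral synthesis theorem for the operator $\LL_{c,\alpha}$}

Suppose first that $\gamma>\gamma_0=\pi/\rho$, and fix a balanced partition. In a simply connected neighborhood of $\Lambda$ the function
$\Pi D$ has no zeros, and its only poles are double poles at $\lambda_n$, $n\in B$. So there are meromorphic functions $d_A$, $d_B$ near
$\Lambda$ with
$$
d_B^2=\Pi D,\qquad d_A^2=D/\Pi,\qquad d_Ad_B=D.
$$
They have no zeros. The poles of $d_A$ are $\lambda_n$, $n\in A$, and those of $d_B$ are $\lambda_n$, $n\in B$. From \eqref{phi} and
\eqref{JD} we obtain
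\begin{equation}
\label{key}
d_A\varphi=\frac{\psi_1-\psi_0}{d_B},\qquad
\frac{\psi_1^2(s,\lambda)}{d_B^2}=\frac{J}{(a_1-a_0)\Pi},\qquad
\frac{\psi_0^2(s,\lambda)}{d_B^2}=\frac{J^{-1}}{(a_1-a_0)\Pi}.
\end{equation}
Here and below one may exchange $A$ and $B$, replacing $\Pi$ by $1/\Pi$.

The inequality $\gamma>\gamma_0$ allows us to choose $\sigma$ such that
$$
\max(\tau,\pi/\gamma)<\sigma<\rho,\qquad\cos(\sigma\gamma/2)\ne0.
$$
Note that $\sigma>1$. Put
$$
w(\lambda)=\exp\bigl(\pm(e^{-i\gamma/2}\lambda)^\sigma\bigr),
$$
with the sign for which $\pm\cos(\sigma\gamma/2)<0$. Then $|w(\lambda)|\le\exp(-\eps|\lambda|^\sigma)$ in two narrow sectors adjacent to the sides
of $\Lambda$. As $\sigma\gamma>\pi$, the function $\cos\sigma(\theta-\gamma/2)$ changes sign in $(0,\gamma)$. So there is a ray
$\arg\lambda=\theta_*\in(0,\gamma)$, different from the ray of eigenvalues, on which
\begin{equation}
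\label{wbig}
|w(\lambda)|\ge\exp(\eps|\lambda|^\sigma).
\end{equation}

For $0<X\le+\infty$ let $\Lambda_X=\{\mu\in\Lambda:s(\mu)\le X\}$.

\begin{Lemma}
\label{lm2}
Let $b$ be holomorphic near $\Lambda_X\cup\Gamma$, and let $|b|\le M$ on this set. Then the function
$$
F(x)=\int\limits_\Gamma b(\mu)w(\mu)d_A(\mu)\varphi(x,\mu)\,d\mu
$$
satisfies $\|F\|_{L_2(0,X)}\le CM$, where $C$ does not depend on $b$ and $X$.
\end{Lemma}
{\noindent\bf Proof.} By propositions \ref{pr2} and \ref{pr5}, $|d_A(\mu)|\le C\exp(C|\mu|^\tau)$ on $\Gamma$. Since $\sigma>\max(\tau,1/2)$,
the integral and its first two derivatives converge locally uniformly in $x\ge0$.

We first show that
\begin{equation}
\label{decay}
\Bigl|\frac{w(\mu)\psi_1(s(\mu),\mu)}{d_B(\mu)}\Bigr|\le C\exp(-\eps|\mu|^\sigma),\qquad\mu\in\Lambda.
\end{equation}
In narrow sectors adjacent to the sides, $J$ and $K$ are bounded and $w$ decays, so \eqref{decay} follows from \eqref{key} and
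proposition \ref{pr5}. The left side is continuous, so it remains to consider large $\mu$ in an inner sector. Fix such a $\mu$ and put
$x=s(\mu)$. On the circle $|\lambda-\mu|=|\mu|^{-\rho}$ we have $|s(\lambda)-x|\le C|\mu|^{-3/2}$. Hence \eqref{gronwall} gives
$|\psi_1(x,\lambda)|\le C|\psi_1(s(\lambda),\lambda)|$. By \eqref{key}, lemma \ref{lm1} and proposition \ref{pr5}, on this circle
$$
\log\Bigl|\frac{\psi_1(x,\lambda)}{d_B(\lambda)}\Bigr|\le-\eps|\mu|^\rho+C|\mu|^\tau(1+\log K(\lambda)).
$$
The function $\psi_1(x,\lambda)/d_B(\lambda)$ is holomorphic near $\Lambda$, so the left side is subharmonic. By \eqref{mean} its value at
$\lambda=\mu$ is at most $-\eps|\mu|^\rho+C|\mu|^\tau\log|\mu|$. As $\log|w(\mu)|\le|\mu|^\sigma$ and $\tau<\sigma<\rho$, we get \eqref{decay}.

Now fix $x\in(0,X)$. Let $\Gamma_x=\Gamma\cap\Lambda_x$; this contour runs from $cx^\alpha$ to $0$ and then to $+\infty$. On $\Gamma_x$ we
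use the first formula in \eqref{key} and write $F=F_0+F_1$, where
\begin{gather*}
F_0(x)=\int\limits_\Gamma bw\,H(x,\mu)\,d\mu,\qquad F_1(x)=\int\limits_{\Gamma_x}bw\,\frac{\psi_1(x,\mu)}{d_B(\mu)}\,d\mu,\\
H(x,\mu)=\begin{cases}d_A(\mu)\varphi(x,\mu),&x<s(\mu),\\-\psi_0(x,\mu)/d_B(\mu),&x\ge s(\mu).\end{cases}
\end{gather*}
Let $\mu\in\Gamma$ and $s=s(\mu)$. Proposition \ref{pr3} applies to $H(\cdot,\mu)$ on both sides of $s$, with $g=0$. Since $|J|\asymp1$ on $\Gamma$,
\eqref{key} gives
$$
\|H(\cdot,\mu)\|_{L_2(\RR_+)}\le C\langle\mu\rangle^N\,\frac{|\psi_0(s,\mu)|+|\psi_1(s,\mu)|}{|d_B(\mu)|}\le C\exp(C|\mu|^\tau).
$$
By the Minkowski inequality, $\|F_0\|_{L_2(0,X)}\le CM$.

The integrand of $F_1$ is continuous in the half-strip $\Lambda_x$ and holomorphic inside it. By \eqref{decay} and \eqref{gronwall} it is
$O(\exp(-\eps|\mu|^\sigma+C_x|\mu|^{1/2}))$ there. So $\Gamma_x$ can be replaced by the upper side $cx^\alpha+\RR_+$ of the half-strip. On this
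ray $s(\mu)=x$, and \eqref{decay} yields
$$
|F_1(x)|\le CM\int\limits_0^{+\infty}\exp(-\eps|cx^\alpha+t|^\sigma)\,dt\le CM\exp(-\eps x^{\alpha\sigma}).
$$
The last function belongs to $L_2(\RR_+)$.\qquad$\Box$
\bigskip

{\noindent\bf Proof of theorem \ref{th2}.} For $x\ge0$ and $\lambda\notin\Gamma$ put
$$
f_A(x)=\frac1{2\pi i}\int\limits_\Gamma w(\mu)d_A(\mu)\varphi(x,\mu)\,d\mu,\qquad
U_A(x,\lambda)=\frac1{2\pi i}\int\limits_\Gamma\frac{w(\mu)d_A(\mu)\varphi(x,\mu)}{\mu-\lambda}\,d\mu,
$$
and define $f_B$, $U_B$ in the same way. By lemma \ref{lm2}, $f_A,f_B\in L_2(\RR_+)$.
\bigskip

{\noindent\bf Part I}. We show that $P_nf_A=0$ for $n\in B$ and $P_nf_B=0$ for $n\in A$.

Differentiation under the integral sign gives
\begin{equation}
\label{Ueq}
l(U_A)-\lambda U_A=f_A,\qquad U_A(0,\lambda)=0.
\end{equation}
If $\lambda\notin\Lambda$, then lemma \ref{lm2} with $b(\mu)=1/(\mu-\lambda)$ and $X=+\infty$ shows that $U_A(\cdot,\lambda)\in L_2(\RR_+)$.
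Hence $U_A(\cdot,\lambda)=R(\lambda)f_A$. For fixed $x$ the function $(R(\lambda)f_A)(x)$ is meromorphic in $\CC$. Continuing the Cauchy
integral across $\Gamma$, we find that in the interior of $\Lambda$
\begin{equation}
\label{inside}
(R(\lambda)f_A)(x)=U_A(x,\lambda)-w(\lambda)d_A(\lambda)\varphi(x,\lambda).
\end{equation}
The right side is holomorphic at $\lambda_n$ for $n\in B$, so $P_nf_A=0$ for these $n$. The same argument applies to $f_B$.
\bigskip

{\noindent\bf Part II}. We show that the function $\mathcal G(\lambda)=[R(\lambda)f_A,f_B]$ satisfies
\begin{equation}
\label{asymp}
\mathcal G(\lambda)=-w^2(\lambda)(1+o(1)),\qquad\arg\lambda=\theta_*,\quad\lambda\to\infty.
\end{equation}

Let $\lambda$ be a large point of this ray, $s=s(\lambda)$, $\eta=|\lambda|^{-1/2}$ and $X=s-\eta$. For $\mu\in\Gamma$ we have
$|\mu-\lambda|\ge\eps|\lambda|$, and for $\mu\in\Lambda_X$ we have $|\mu-\lambda|\ge(s^\alpha-X^\alpha)\sin\gamma$. So lemma \ref{lm2} gives
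$\|U_A(\cdot,\lambda)\|_{L_2(0,X)}\preceq1$. By \eqref{Ueq}, the function $V(t)=U_A(s+\eta t,\lambda)$ satisfies
$$
|V''(t)|\le C|V(t)|+\eta^2|f_A(s+\eta t)|,\qquad-2\le t\le0.
$$
Its norm in $L_2(-2,-1)$ is $\preceq1$. Hence so are its norm in $W_2^2(-2,-1)$ and its Cauchy data at $t=-1$. The Gronwall inequality
on $[-1,0]$ now gives $|U_A(s,\lambda)|\preceq1$.

The second term in \eqref{inside} is much larger at $x=s$. Indeed, $K$ is constant on our ray, so \eqref{key}, lemma \ref{lm1} and
proposition \ref{pr5} give
$$
|d_A(\lambda)\varphi(s,\lambda)|=\frac{|1-J|}{|J(a_1-a_0)\Pi|^{1/2}}\ge\exp(\eps|\lambda|^\rho),
$$
while $|w|\ge1$. Writing $u_A=R(\lambda)f_A$ and $u_B=R(\lambda)f_B$, we conclude that
\begin{equation}
\label{uAB}
u_A(s)=-wd_A\varphi(s,\lambda)(1+o(1)),\qquad u_B(s)=-wd_B\varphi(s,\lambda)(1+o(1)).
\end{equation}

Let $h(x)=\varphi(\min(x,s),\lambda)\,\psi_0(\max(x,s),\lambda)$ be the Green function with the pole $s$. Then $h(s)\ne0$, and
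$[h,f_B]=u_B(s)$ by \eqref{green}. The function $u=u_A-u_A(s)h/h(s)$ vanishes at $0$ and at $s$, and solves $l(u)-\lambda u=f_A$ on both
sides of $s$. By proposition \ref{pr3}, $\|u\|\preceq1$. Therefore
$$
\mathcal G(\lambda)=\frac{u_A(s)u_B(s)}{h(s)}+O(|\lambda|^N).
$$
By \eqref{uAB}, \eqref{phi} and \eqref{JD}, the fraction equals
$$
w^2\,\frac{D\varphi(s,\lambda)}{\psi_0(s,\lambda)}\,(1+o(1))=w^2(J-1)(1+o(1)).
$$
Since $J\to0$, this and \eqref{wbig} prove \eqref{asymp}.
\bigskip

{\noindent\bf Part III}. We deduce the statements of the theorem.

Let $\mathfrak N_A=\{f:P_nf=0\mbox{ for all }n\in B\}$. This is the orthogonal complement of $\{\overline{y_n}\}_{n\in B}$, and it contains
$\mathfrak M_A$. So the orthogonal complement of the mixed system is $\mathfrak N_A\ominus\mathfrak M_A$. Both $\mathfrak N_A$ and
$\mathfrak M_A$ are invariant under $\LL^{-1}$. By Part I, $f_A\in\mathfrak N_A$, and the functional $[\,\cdot\,,f_B]$ vanishes on $\mathfrak M_A$. Thus for small
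$\lambda$ the sum
$$
\mathcal G(\lambda)=\sum_{j=0}^\infty\lambda^j[\LL^{-j-1}f_A,f_B]
$$
can be computed in the quotient $\mathfrak N_A/\mathfrak M_A$. It would be zero if $f_A\in\mathfrak M_A$, and it would be a rational function
if the quotient had finite dimension. Both possibilities contradict \eqref{asymp} and \eqref{wbig}.

Finally, let $\gamma\le\pi/2$. Then $e^{-t\LL}$ is a contraction semigroup, and it preserves $\mathfrak M_A$. If $e^{-T\LL}f_A\in\mathfrak M_A$ for
some $T\ge0$, then $[e^{-t\LL}f_A,f_B]=0$ for $t\ge T$. Hence
$$
\mathcal G(\lambda)=\int\limits_0^Te^{\lambda t}[e^{-t\LL}f_A,f_B]\,dt
$$
for $\re\lambda<0$, and so for all $\lambda$. This function is of exponential type, which contradicts \eqref{asymp} because
$\sigma>1$.\qquad$\Box$
\bigskip

To include the angle $\gamma=\gamma_0$ in the positive part of theorem \ref{th1}, we need the growth of the resolvent near a side of
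$\Lambda$. Now $\gamma\in(0,\pi)$ is arbitrary.

\begin{Lemma}
\label{lm3}
For $\lambda=re^{i\theta}\in\Lambda$, $r\ge1$, outside the ray of eigenvalues,
$$
\|R(\lambda)\|\preceq K(\lambda)\exp(C\theta^{1+1/\alpha}r^\rho).
$$
\end{Lemma}
{\noindent\bf Proof.} For a solution $y$ of \eqref{ode} put $y_\pm=y'\pm i\lambda^{1/2}y$. Then
$y_\pm'=\pm i\lambda^{1/2}y_\pm+cx^\alpha y$ and $2r^{1/2}|y|\le|y_+|+|y_-|$. Since $s^\alpha\le C\theta r$, the logarithmic derivative of
$|y_+|+|y_-|$ on $[0,s]$ is at most $|\im\lambda^{1/2}|+s^\alpha r^{-1/2}\le C\theta r^{1/2}$. With proposition \ref{pr2} this gives
$$
|\varphi(x,\lambda)|+|\psi_0(x,\lambda)|/K(\lambda)\preceq\exp(C\theta^{1+1/\alpha}r^\rho),\qquad0\le x\le s.
$$
By proposition \ref{pr3}, $\|\psi_0\|_{L_2(s,+\infty)}\preceq|\psi_0(s,\lambda)|$. So for $u=R(\lambda)f$ the formula \eqref{green} yields
$|u(s)|\preceq K(\lambda)\exp(C\theta^{1+1/\alpha}r^\rho)\|f\|$. It remains to apply proposition \ref{pr3} to $u$ on both
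intervals.\qquad$\Box$
\bigskip

{\noindent\bf Proof of theorem \ref{th1}.}
\medskip

{\noindent\bf Part I}. We show that (i) implies (ii).

The dual of the space of compact operators is the trace class. By the Hahn--Banach theorem it suffices to take a trace class operator
$T$ with $\tr(TP_n)=0$ for all $n$, and to prove that $\mathcal F(\lambda)=\tr(TR(\lambda))$ vanishes identically. The function
$\mathcal F$ is entire. By \eqref{outside} and lemma \ref{lm3}, for large $\lambda$
$$
\log|\mathcal F(\lambda)|\le C|\lambda|^\rho+\log K(\lambda)+\log^+\frac1{\dist(\lambda,\Gamma)}.
$$
Averaging over circles as in \eqref{mean}, we get $\log|\mathcal F(\lambda)|\le C\langle\lambda\rangle^\rho$.

Suppose that $\mathcal F\not\equiv0$, and let $\chi(\theta)=\limsup_{r\to\infty} r^{-\rho}\log|\mathcal F(re^{i\theta})|$ be its indicator. It is continuous
and $\rho$-trigonometrically convex (\cite{Levin}, chapter I). By \eqref{outside}, $\chi\le0$ outside $(0,\gamma)$. By lemma \ref{lm3},
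$\chi(\theta_1)\le C\theta_1^{1+1/\alpha}$ for small $\theta_1>0$. The interval $[\theta_1,\gamma]$ is shorter than $\pi/\rho$, so convexity gives
$$
\chi(\theta)\le\frac{C\theta_1^{1+1/\alpha}}{\sin\rho(\gamma-\theta_1)},\qquad\theta_1\le\theta\le\gamma.
$$
The right side tends to zero as $\theta_1\to0$. This remains true for $\gamma=\gamma_0$, when the denominator equals $\sin\rho\theta_1$. Thus
$\chi\le0$, and $\log^+|\mathcal F(\lambda)|=o(|\lambda|^\rho)$.

By \eqref{outside}, $\mathcal F$ is bounded outside the shifted sector $\Lambda-e^{i\gamma/2}$ and on its boundary. The opening of this sector is at most
$\pi/\rho$, so the Phragm\'en--Lindel\"of theorem for functions of minimal type shows that $\mathcal F$ is bounded inside too. Hence $\mathcal F$ is
constant. It tends to zero along the negative axis, so $\mathcal F\equiv0$.
\bigskip

{\noindent\bf Part II}. We close the chain of implications.

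Assume (ii). By \eqref{outside} the operators $jR(-j)$, $j\in\NN$, are uniformly bounded. They tend to the identity on $\mathfrak D$, and therefore
strongly. Choosing finite sums with $\|\sum_nb_{jn}P_n-jR(-j)\|<1/j$, we obtain (iii).

Assume (iii). A closed invariant subspace of $\LL^{-1}$ is invariant under $R(\lambda)$ for small $\lambda$. By analytic continuation it is
invariant under all $R(\lambda)$, and so under all $P_n$. Each of its elements $f$ is a limit of linear combinations of the vectors $P_nf$,
which lie in the subspace. This is (iv).

Assume (iv). Given $f$, put $A=\{n:P_nf\ne0\}$, $B=\NN\setminus A$. The invariant subspace $\mathfrak N_A$ contains $f$, and it contains $y_n$ only for $n\in A$. So
$f\in\mathfrak M_A$, which is (v).

Finally, (v) implies (i), since for $\gamma>\gamma_0$ the function $f_A$ of theorem \ref{th2} violates (v).
\bigskip

{\noindent\bf Part III}. We pass to the whole axis.

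On odd and even functions the operator reduces to the Dirichlet and the Neumann problems on the semi-axis, whose spectra are
disjoint. Part II is unchanged; in its last step we take the odd extension of $f_A$. It remains to carry out Part I for the Neumann
problem. Proposition \ref{pr3} holds under the condition $u'(0)=0$: we subtract the constant $u(s)$ instead of $u(s)x/s$. In \eqref{green}
we take $\varphi(0)=1$, $\varphi'(0)=0$, and replace $\psi_0$ by $-\psi_0/m_0$. The function $-1/m$ is a meromorphic Nevanlinna function with positive poles.
Therefore the poles of the resolvent are simple and lie on the same ray, and $|1/m_0|\le C\langle\lambda\rangle K(\lambda)$. The estimate \eqref{outside} follows from
the quadratic form as before. With these changes the proofs of lemma \ref{lm3} and of Part I apply word for word.\qquad$\Box$

\end{document}
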